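\documentclass[pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Semiclassical spectral correlation functions to all orders in the ten symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from periodic orbits the $n$-point spectral correlation functions of chaotic systems with a particle-hole or chiral symmetry. In each of the seven nonstandard symmetry classes, for every $n$ and to all orders in the inverse energies, their non-oscillatory parts agree with random matrix theory. The known diagrammatic rules do not suffice for this. Encounters that wind around self-dual orbits must be included, and we evaluate them in general. The argument also covers the three Wigner-Dyson classes. For the three nonstandard classes without time-reversal symmetry, the Riemann-Siegel lookalike formula yields the oscillatory terms as well.
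\end{abstract}

\maketitle

\section{Introduction}

The Bohigas-Giannoni-Schmit conjecture \cite{bgs} asserts that the local level statistics of a classically chaotic system depend only on its symmetries, and are those of random matrix theory (RMT). It originally concerned the Wigner-Dyson classes, which are distinguished by time-reversal symmetry (TRS). There are seven further classes \cite{verb,az,zirn}, in which a chiral or particle-hole symmetry makes the spectrum symmetric about zero energy. Near that energy each class has its own universal statistics, and even the mean level density is non-trivial.

The semiclassical explanation of universality rests on the trace formula \cite{gutz}. For the two-point function of the Wigner-Dyson classes, identical orbits give the leading term \cite{hoda,berry}. Orbits that differ in close encounters give the next term \cite{sr} and all higher ones \cite{R2}. The oscillatory terms follow from ratios of spectral determinants \cite{heusler,km,njp}. See \cite{review} for a recent review.

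For the $n$-point functions $\R_n$, Nagao and M\"uller evaluated the diagonal approximation in the unitary class \cite{nagao}. M\"uller and Novaes then derived diagrammatic rules for the unitary and orthogonal classes, and verified the leading orders for $n\le5$ \cite{MN1}. In a second paper they used a matrix model to show that all off-diagonal terms cancel in the unitary class \cite{MN2}.

Less is known about the nonstandard classes. Gnutzmann, Seif, von Oppen and Zirnbauer traced the leading term of the level density in classes C and CI to self-dual orbits \cite{gsoz}. For star graphs, Gnutzmann and Seif obtained form factors one order further, in all ten classes \cite{gs}. An extension of encounter theory to these classes was proposed in \cite{thesis}, but we know of no result for arbitrary order or arbitrary $n$.

Here we obtain such a result. We first derive diagrammatic rules for all seven classes. They contain an ingredient absent from \cite{MN1,MN2}, due to encounters that wind around a periodic orbit. Without it, six of the seven classes come out wrong at the first off-diagonal order. We then show that the diagrams obey the loop equations of RMT, which gives the non-oscillatory part of every $\R_n$ to all orders. A simpler version of the argument removes the restrictions on $n$ and on the order from the result of \cite{MN1}. Finally, we obtain the oscillatory terms in classes AIII, C and D.

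Our dynamical assumptions are the usual ones: the trace formula, ergodic counting of long orbits, and the absence of systematic action correlations other than those due to symmetries and encounters. Like earlier authors, we do not prove them. Once the diagrammatic rules are in place, no further approximation is made in the non-oscillatory terms.

\section{Spectral correlation functions}

\subsection{Definition}

The Hamiltonian $H$ may commute with an antiunitary operator $\cT$, anticommute with an antiunitary $\cC$, or anticommute with a unitary $\Gamma$. It has no other symmetries. We write $\cT^2=\theta$ and $\cC^2=\kappa$, and put $\theta=0$ or $\kappa=0$ if the symmetry is absent. When both are present we choose phases such that they commute, and set $\Gamma=\cT\cC$. When $\Gamma$ is the only symmetry we take $\Gamma^2=1$. Let
\be
q=1+\theta^2,\qquad d=\begin{cases}2,&\theta=-1,\\1,&\text{otherwise},\end{cases}
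\ee
so that $d$ is the Kramers degeneracy. We call $\cC$ and $\Gamma$ mirror symmetries. Except in Section \ref{sec:WD} at least one of them is present, which gives the classes of Table \ref{tab}.

Let $\rho(E)$ be the density of states, counted with multiplicity, and $\bar\rho$ its Weyl part at $E=0$. For distinct positive $\ep_j$ we define
\be
\R_n(\ep)=\bar\rho^{-n}\Big\langle\prod_{j=1}^n\rho(\ep_j/\bar\rho)\Big\rangle .
\ee
No energy average is available. As in \cite{gsoz}, we average over changes of the system that respect its symmetries. They are classically small, but shift typical actions by much more than $\hbar$.

We use the variable $x=-2\pi i\ep$, with ${\rm Re}\,x>0$, and the determinant $\Delta(x)=\det(\ep/\bar\rho-H)$. In terms of the scaled levels $\lambda_k=2\pi\bar\rho E_k$,
\be\label{g}
g(x)=\partial_x\ln\Delta(x)=\sum_k\frac1{x+i\lambda_k}\equiv\frac12+f(x).
\ee
As ${\rm Re}\,x\to0$ we have $\rho/\bar\rho=1+f(x)+f(\bar x)$. Hence $\R_n$ is a finite sum of boundary values of the moments
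\be
M_m(x_1,\dots,x_m)=\langle f(x_1)\cdots f(x_m)\rangle,\qquad m\le n.
\ee
Oscillatory factors such as $e^{2\pi i\ep}=e^{-x}$ decay in the right half-plane. The \emph{non-oscillatory part} is thus the asymptotic series of $M_m(\omega x_1,\dots,\omega x_m)$ for $\omega\to\infty$, with its coefficients continued to imaginary $x_j$.

\begin{table}[t]
\begin{tabular}{|l|r|r|c|c|l|c|}\hline
class&$\theta$&$\kappa$&$\beta$&$\alpha$&matrices in $\B$&$\delta$\\\hline
AIII&$0$&$0$&2&1&complex, $B^\dag=B$&1\\
C&$0$&$-1$&2&2&complex, $B^T=-B$&0\\
D&$0$&$1$&2&0&complex, $B^T=B$&2\\
BDI&$1$&$1$&1&0&real, $B^\dag=B$&1\\
CI&$1$&$-1$&1&1&real, $B^\dag=-B$&0\\
CII&$-1$&$-1$&4&3&quaternion, $B^\dag=B$&1\\
DIII&$-1$&$1$&4&1&quaternion, $B^\dag=-B$&3\\\hline
\end{tabular}
\caption{The classes with a mirror symmetry. The last two columns are explained in Section \ref{sec:matrix}.}\label{tab}
\end{table}

\subsection{Results from random matrix theory}\label{sec:rmt}

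In the Gaussian ensembles \cite{verb,az}, the $N$ distinct positive levels have joint density proportional to
\be\label{jpd}
\prod_{k<l}|\lambda_k^2-\lambda_l^2|^\beta\prod_k\lambda_k^\alpha e^{-v\lambda_k^2}.
\ee
Our units correspond to $v=1/(16qN)$, and we let $N\to\infty$. Classes D and DIII also have odd variants, with a $d$-fold zero level and $\alpha$ increased by $\beta$. The entries of Table \ref{tab} satisfy
\be\label{rel}
\beta=\frac{2d^2}q,\quad \theta=d\Big(\frac2\beta-1\Big),\quad\kappa=d\Big(1-\frac{2\alpha}\beta\Big).
\ee

We characterize these ensembles by their loop equations (see, e.g., \cite{frw,bh}). Define
\begin{align}
\cL(x)&=g(x)^2-\theta g'(x)-\frac\kappa xg(x)-\frac14,\\
\cJ(x,y)&=2q\,\frac{xg(x)-yg(y)}{x^2-y^2}.
\end{align}
Then, for all $n\ge0$,
\be\label{loop}
\Big\langle\cL(x)\prod_{j=1}^ng(y_j)+\sum_{j=1}^n\partial_{y_j}\cJ(x,y_j)\prod_{i\ne j}g(y_i)\Big\rangle=0 .
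\ee
Taking linear combinations, we may replace $g$ by $f$ in the two products. With $Y=\{y_1,\dots,y_n\}$ and $Y_j=Y\setminus\{y_j\}$ this gives
\begin{align}\label{rec}
&M_{n+1}(x,Y)=-M_{n+2}(x,x,Y)+\frac\kappa{2x}M_n(Y)\nonumber\\
&\quad+\Big(\theta\partial_x+\frac\kappa x\Big)M_{n+1}(x,Y)+q\sum_j\frac{M_{n-1}(Y_j)}{(x+y_j)^2}\nonumber\\
&\quad-2q\sum_j\partial_{y_j}\frac{xM_n(x,Y_j)-y_jM_n(Y)}{x^2-y_j^2}.
\end{align}
In the Appendix we derive (\ref{loop}) and prove the following criterion.

\emph{Let $M_0=1$, and let each $M_n$ be a formal series of homogeneous functions of degrees $-n,-n-1,\dots$, analytic for ${\rm Re}\,x_j>0$. If these series satisfy (\ref{rec}), they are the asymptotic expansions of the RMT moments.}

\subsection{Semiclassical approximation}

We consider systems with two degrees of freedom and scalar orbit amplitudes, whose flow on the shell $E=0$ is hyperbolic and mixing. The operators $\cT,\cC,\Gamma$ quantize involutions $\mt,\mc,\gamma$ of this shell. Those that are present form, with the identity, a group $G$ of order $2q$. We write $\hat h$ for the operator belonging to $h\in G$. The maps $\mt$ and $\mc$ are anticanonical and $\gamma$ is canonical. The flow is reversed by $\mt$ and $\gamma$ and preserved by $\mc$.

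We assume that $\mc$ has no fixed points, as in a magnetic Andreev billiard, where it exchanges electrons and holes \cite{gsoz}. For $\gamma$ this is automatic. At a fixed point it would act on the transverse plane as an area-preserving linear involution, that is, as $\pm1$, and so could not exchange the stable and unstable directions. Accordingly the chiral ensembles in Table \ref{tab} have no zero modes.

The integrated trace formula reads \cite{njp}
\begin{align}
\ln\Delta(x)&\approx{\rm const}+\frac x2-\Phi(x),\\
\Phi(x)&=\sum_pF_pe^{iS_p/\hbar}e^{-xT_p/T_H}.
\end{align}
Here $S_p$, $T_p$ and $F_p$ are the action, period and stability amplitude (with Maslov phase) of the orbit $p$ at $E=0$, and $T_H=2\pi\hbar\bar\rho$. Since $f=-\Phi'$, all moments follow from the cumulants
\be
\A_n(x_1,\dots,x_n)=\langle\Phi(x_1)\cdots\Phi(x_n)\rangle_{\rm c}.
\ee
The product $F_pe^{iS_p/\hbar}$ is unchanged by $\mt$ and is complex conjugated by $\mc$ and $\gamma$. A set of orbits therefore survives the average if it coincides with its own mirror image, up to time reversal and reconnections.

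\subsection{Diagonal approximations}

Two contributions involve no reconnection. First, an orbit can be paired with any of its $q$ mirror images. Second, an orbit can be self-dual, $\mc p=p$. It is then the double traversal of an orbit $o$ that closes only up to $\mc$, and $F_pe^{iS_p/\hbar}\approx\kappa|F_o|^2$ \cite{gsoz}. (The sign is a special case of Section \ref{sec:sign}.) Half of the orbits of the flow modulo $\mc$ are of this kind. The sum rule $\sum|F|^2\to\int\dd T/T$ \cite{hoda} gives, up to constants,
\be\label{diag}
\A_1^{\rm diag}=-\frac\kappa2\ln x,\qquad\A_2^{\rm diag}=-q\ln(x_1+x_2).
\ee
The partial diagonal terms of \cite{MN1} arise automatically when moments are formed from cumulants.

\section{Semiclassical diagrammatics}

\subsection{Links and encounters}\label{sec:links}

An $\ell$-encounter at a phase-space point $z$ has $\ell\ge2$ entrance ports, $\ell$ exit ports and $2\ell$ stretches. The $\ell$ \emph{direct} stretches lie near $z$ or $\mt z$, and the $\ell$ \emph{mirror} stretches near $\mc z$ or $\gamma z$. When all are mapped to $z$, the direct ones join entrance $i$ to exit $i$, and the mirror ones join entrance $i$ to exit $i+1$ modulo $\ell$.

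A link joins a port at $z$ to the image, under some $h\in G$, of a port at $z'$. It has two strands, which are mirror images of each other. For $h=1,\mc$ it joins an exit to an entrance, and for $h=\mt,\gamma$ two ports of the same kind. For $h=1,\mt$ its strands connect stretches of the same type, while for $h=\mc,\gamma$ they connect direct to mirror stretches. A single orbit can thus contain stretches of both types.

A \emph{structure} consists of $V$ numbered encounters, a pairing of their ports into $L$ links, an admissible label $h$ for each link, and a numbering of the $n$ closed strands. Each closed strand represents $q$ periodic orbits. Each encounter is described $2q\ell$ times, because any image of $z$ and any entrance may serve as reference. A structure therefore has weight
\be
c_{\rm struc}=\frac{q^n}{V!\prod_e2q\ell_e}.
\ee

The direct stretches, together with one strand of each link, form closed orbits of the flow modulo $G$. Their squared amplitude is $\prod_p|F_p|$. The sum rule and the ergodic density of encounters thus apply as in \cite{R2,njp,MN1}, and mixing gives the same density for each label $h$. A link of duration $t$ is integrated with $\dd t/T_H$. An encounter of duration $t_e$, with stable and unstable separations $s,u$, is integrated with
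\be\label{enc}
T_H^\ell\int\frac{\dd^{\ell-1}s\,\dd^{\ell-1}u}{\Omega^{\ell-1}t_e}\,e^{is\cdot u/\hbar}\,(\cdots),
\ee
where $\Omega=2\pi\hbar T_H$ is the volume of the shell. This integral annihilates constants and turns $t_e$ into $T_H$. Higher powers of $t_e/T_H$ are negligible \cite{R2}. Inserting the factors $e^{-x_jT_{p_j}/T_H}$, we find
\be\label{factors}
w_{\rm link}=\frac1{x_j+x_k},\qquad w_{\rm enc}=-\sum_{\rm stretches}x_j ,
\ee
where each strand or stretch carries the variable of its orbit.

\subsection{Signs}\label{sec:sign}

Choose a reference wave packet $\psi$ at each encounter, and describe the stretches near $hz$ in the frame $\hat h\psi$. Propagation along a link with label $h$ carries $\psi$ into $\hat he^{i\varphi}\psi'$, where $\varphi$ collects action and Maslov phases. The symmetries preserve or invert the time evolution. A strand setting out in the frame $\hat h_0\psi$ therefore arrives in the frame $\hat h_0\hat he^{i\varphi}\psi'$, and a strand running the other way picks up the inverse of $\hat he^{i\varphi}$.

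If the two strands of a link run the same way, their frames differ by the antiunitary $\cC$. If they run in opposite ways, their frames differ by the unitary $\Gamma$. In both cases $\varphi$ cancels. What remains for each orbit is the ordered product of the operators $\hat h^{\pm1}$ along it. This equals $\pm1$, because the orbit closes. We denote the product of these $n$ signs by $\sigma_{\rm struc}$.

\subsection{Rings}

So far every link has a positive duration. Two overlapping encounters are counted as one larger encounter \cite{R2}, but this fails when an encounter overlaps with itself or with one of its images. Overlap with the image under $\gamma$ or $\mt$ requires a fixed point of that map. There is none for $\gamma$, and for $\mt$ no new partner orbits arise \cite{R2}. In the remaining cases the stretches wind around a short periodic orbit of the flow modulo $\mc$. Such configurations occur in studies of the Ehrenfest time \cite{brt}. Waltner \emph{et al.} evaluated them for one 2-encounter and related them to the curvature of the sigma model \cite{waltner}. We need them in general.

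Define a \emph{ring} to be a cycle of $k\ge1$ distinct encounters and $k$ links that uses one entrance and one exit of each of its encounters. A ring follows a periodic orbit $o$ of the flow modulo $\mc$. Fix a time $T_*$, large compared with the Ehrenfest time but logarithmic in $\hbar$, and call $o$ short if its period is below $T_*$. All the missing configurations belong to short orbits. We compare the complete contribution of short orbits with what Section \ref{sec:links} assigns to them. Energy differences can be neglected over times of order $T_*$.

\emph{Complete contribution.} If $o$ closes only up to $\mc$, replace it by its self-dual double. Let $\Lambda$, with $|\Lambda|>1$, be its stability multiplier. Consider orbit pieces that arrive along a link, follow $o$ for any length of time, and leave along a link. Each arrival and each departure is shared by a direct and a mirror piece, so the pieces form closed chains. Go around a chain, forward in time on direct pieces and backward on mirror pieces, and let $b$ be the net number of turns around $o$. A chain with $b=0$ is an ordinary encounter that happens to lie near $o$. The pieces along the rim of a ring form a chain with $b=\pm1$.

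Take stable and unstable coordinates in a section through $o$. A chain of $2m$ pieces has direct pieces at $(s_i,u_i)$ and mirror pieces at $(s_i,u_{i+1})$, where $u_{m+1}=\Lambda^bu_1$. Up to a multiple of the action of $o$, the action difference has the same form as for an encounter,
\be
\Delta S=\sum_{i=1}^ms_i(u_i-u_{i+1}).
\ee
The direct pieces are uniformly distributed in $\dd s_i\dd u_i$. All numbers of traversals of $o$ are included if the coordinates range over the whole plane. The only redundancy is the common shift $(s,u)\to(s/\Lambda,\Lambda u)$, which we remove by requiring $1\le|s_1|<|\Lambda|$ in classical units. The chain thus contributes a factor proportional to
\be
\int\prod_i\dd s_i\,\dd u_i\;\chi(s_iu_i)\,\chi(s_iu_{i+1})\,e^{i\Delta S/\hbar},
\ee
where $\chi$ is a smooth cutoff at a classical action.

Put $s_0=\Lambda^bs_m$. The $u_i$ integral is the Fourier transform of $\chi(s_iu)\chi(s_{i-1}u)$ at frequency $(s_i-s_{i-1})/\hbar$. It is smaller than any power of $\hbar$ unless $s_i/s_{i-1}\to1$. But the product of these $m$ ratios is $\Lambda^{-b}$. For $b\ne0$ the chain is therefore negligible. This remains true after summing over short orbits, whose number is compensated by their amplitudes. \emph{The complete contribution of short rings, overlaps included, is zero.}

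\emph{Contribution already counted.} Section \ref{sec:links} integrates over positive link durations. A ring is short if these add up to less than $T_*-\sum_et_e$, so its links give
\be
\frac{(T_*-t_1-\dots-t_k)^k}{k!\,T_H^k}.
\ee
The $k$ integrals (\ref{enc}) annihilate every monomial except $(-1)^kt_1\cdots t_k/T_H^k$, and they turn that one into $(-1)^k$. This does not vanish as $\hbar\to0$. It has to be subtracted.

We subtract by inclusion and exclusion over sets of short rings. If two of them share an encounter, they belong to a cluster with more links than encounters, and the same calculation leaves a positive power of $T_*/T_H$. Only disjoint rings remain. We call the subtracted rings \emph{collapsed}. The off-diagonal part of the cumulant is then
\begin{align}\label{rule}
\A_n^{\rm off}=\sum_{\rm struc}c_{\rm struc}\,\sigma_{\rm struc}&\sum_{\mathcal S}\prod_{{\rm rings\ in}\ \mathcal S}(-1)^{k-1}\nonumber\\
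&\times{\prod}'w_{\rm link}\,{\prod}'w_{\rm enc}.
\end{align}
The first sum is over connected structures with $n$ orbits. The second is over sets $\mathcal S$ of disjoint rings, including the empty set. The primes omit the links and encounters of these rings. Each term is homogeneous of degree $-(L-V)=-\sum_e(\ell_e-1)$. Hence only finitely many structures, and finitely many $n$, occur at each order.

\section{Structures and matrix integrals}\label{sec:matrix}

Put $\mu=d/q$. For any positive integer $r$ we collect the cumulants in the formal series
\begin{align}\label{Z}
Z&=\Big\langle\prod_{a=1}^r\Delta(x_a)^{-\mu}\Big\rangle\\
&\propto\exp\Big[-\frac\mu2\sum_ax_a+\sum_n\frac{\mu^n}{n!}\sum_{a_1\dots a_n}\A_n(x_{a_1},\dots,x_{a_n})\Big].\nonumber
\end{align}
We shall write it as a matrix integral. Encounters become vertices as in \cite{njp,MN2}, and the collapsed rings supply the measure.

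Let $B$ be a complex $dr\times dr$ matrix, and set
\be
W=\begin{pmatrix}0&B\\B^\dag&0\end{pmatrix},\qquad\Sigma_{\pm1}=\begin{pmatrix}0&1\\\pm1&0\end{pmatrix}.
\ee
The two blocks stand for direct and mirror stretches. Let $X$ be the diagonal matrix containing each $x_a$ $d$ times in each block.

We represent the symmetries on this space. For $\theta=1$, $\cT$ is complex conjugation. For $\theta=-1$ it is complex conjugation times $i\sigma_2$ acting on the doubled index. In classes C and D, $\cC$ is complex conjugation times $\Sigma_\kappa$. In class AIII we take $\Gamma=\Sigma_1$, and in the classes with TRS we take $\Gamma=\Sigma_{\theta\kappa}$ and $\cC=\cT^{-1}\Gamma$. These operators have the same multiplication table as the physical ones, and they permute the basis vectors up to sign.

Let $\B$ be the real vector space of those $B$ for which $W$ commutes with all $\hat h$. Its elements are the $r\times r$ real, complex or quaternion matrices listed in Table \ref{tab}. An off-diagonal entry has $\beta$ real components and a diagonal entry has $\delta$. In every class
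\be\label{rel2}
\beta=2q\mu^2,\qquad\frac1\mu=\theta+d,\qquad\delta=\mu(\kappa+d).
\ee
Below, traces refer to the complex matrices and indices $a,b$ to the $r\times r$ form.

\emph{Diagonal terms.} The integral of $\exp(-\tr XW^2/2q)$ over $\B$ is proportional to
\be
\prod_ax_a^{-\delta/2}\prod_{a<b}(x_a+x_b)^{-\beta/2}.
\ee
By (\ref{rel2}), this is the contribution of (\ref{diag}) to (\ref{Z}).

\emph{Links.} Let $W_0$ be built from an unconstrained $B$, with weight $\exp(-\tr XW_0^2)$. Its entries have variances $1/(x_a+x_b)$. Averaging over $G$ projects orthogonally onto the constrained matrices, so the Gaussian weight on $\B$ has covariance
\be
\langle W\otimes W\rangle=\sum_{h\in G}\langle W_0\otimes\hat hW_0\hat h^{-1}\rangle .
\ee
Regard $B$ as an exit and $B^\dag$ as an entrance. The term $h$ then connects ports and strands exactly as a link with label $h$ does. It carries the factor $w_{\rm link}$, and places a matrix element of $\hat h$ on each of its two index lines.

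\emph{Encounters and orbits.} By cyclicity, the vertex $-\tr XW^{2\ell}/2q$ is obtained by inserting $w_{\rm enc}$ into the index sum of $\tr(BB^\dag)^\ell/2q\ell$. Expanding the exponential of these vertices gives the denominator of $c_{\rm struc}$. Along a closed index line the matrices $\hat h^{\pm1}$ multiply to the sign of Section \ref{sec:sign}. The remaining index sum is $d\sum_a=\mu q\sum_a$. This supplies the numerator of $c_{\rm struc}$ and the factor $\mu^n$ in (\ref{Z}).

\emph{Collapsed rings.} Their links carry the factor 1. They are generated by a second matrix $A\in\B$ with Gaussian weight $\exp(-\tr AA^\dag/2q)$. An encounter on a ring arises from $\tr(BB^\dag)^\ell/2q\ell$ by replacing one $B$ with $A$ and one $B^\dag$ with $A^\dag$, which gives
\be
\frac1{2q}\sum_{i+j=\ell-1}\tr A^\dag(BB^\dag)^iA(B^\dag B)^j .
\ee
The sum over $\ell\ge1$, where $\ell=1$ is the Gaussian term, is $\|A\|_B^2/2q$ with
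\be\label{metric}
\|A\|_B^2=\tr A^\dag(1-BB^\dag)^{-1}A(1-B^\dag B)^{-1}.
\ee
Let $J(B)$ be the determinant of this quadratic form on $\B$, normalized by $J(0)=1$. Integrating $\exp(-\|A\|_B^2/2q)$ over $A$ shows that the sum of all single rings, weighted with $(-1)^k$, is $-\frac12\ln J$. Collapsed rings have the opposite sign, so together they give the factor $J^{1/2}$. This is the volume element of the metric (\ref{metric}).

The Gaussian term and the vertices form a geometric series. To sum it, write
\be
Q=\frac{1+W}{1-W}=\begin{pmatrix}P&R\\R^\dag&P'\end{pmatrix},
\ee
where $P=(1+BB^\dag)(1-BB^\dag)^{-1}$ and $R=2(1-BB^\dag)^{-1}B\in\B$. The mirror symmetry gives $P'_{aa}=P_{aa}$, so the series equals $-\frac\mu2\sum_ax_a(P_{aa}-1)$. By Wick's theorem, (\ref{Z}) is the Laplace expansion about $B=0$ of
\be\label{int}
Z\propto\int_{B\in\B,\ BB^\dag<1}\dd B\,J(B)^{1/2}\,e^{-\frac\mu2\sum_ax_aP_{aa}} .
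\ee
For ${\rm Re}\,x_a>0$ the integrand vanishes exponentially at the boundary, and the real part of the exponent is maximal only at $B=0$. The integral is analytic in the $x_a$, so its expansion may be differentiated term by term. The domains are the noncompact symmetric spaces that occur in the sigma models of \cite{zirn}.

\section{All orders}

\subsection{Ward identities}

The metric (\ref{metric}) is invariant under the M\"obius maps of the domain $BB^\dag<1$ \cite{hua}. Those maps that preserve $\B$ therefore preserve the measure in (\ref{int}). For any flow of such maps, and any polynomial $O$ in the entries of $Q$, it follows that
\be\label{ward}
[\dot O]=\frac\mu2\sum_ax_a[O\dot P_{aa}],
\ee
where square brackets denote insertion into the integral. We use two kinds of flow. In both, $\iota$ runs over the $\beta$ basis units of the real, complex or quaternion numbers.

The first kind are the rotations $\dot P=UP-PU$, where the only nonzero entries of $U$ are $U_{ab}=\iota$ and $U_{ba}=-\bar\iota$, with $a\ne b$. For $O={\rm Re}(\iota\overline{P_{ab}})$ we have $\dot P_{aa}=-\dot P_{bb}=2O$ and $\dot O=P_{bb}-P_{aa}$. Summing (\ref{ward}) over $\iota$ gives
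\be\label{w1}
\big[|P_{ab}|^2\big]=\frac\beta\mu\,\frac{[P_{bb}-P_{aa}]}{x_a-x_b}.
\ee

The second kind are $\dot B=A-BA^\dag B$ with $A\in\B$. If $W_A$ is built from $A$ as $W$ is from $B$, then $\dot W=W_A-WW_AW$ and hence $\dot Q=W_AQ+QW_A$. In blocks,
\be
\dot P=AR^\dag+RA^\dag,\qquad\dot R=AP'+PA .
\ee
Let $A_{ab}=\iota$, let $A_{ba}$ be fixed by the symmetry of $\B$, and let all other entries vanish. For $O={\rm Re}(\iota\overline{R_{ab}})$ we have $\dot P_{aa}=\dot P_{bb}=2O$ and $\dot O=P_{aa}+P_{bb}$. This also holds for $a=b$, where only $\delta$ of the units are allowed. Thus
\be\label{w2}
\big[|R_{ab}|^2\big]=\frac\beta\mu\,\frac{[P_{aa}+P_{bb}]}{x_a+x_b},\qquad
\big[|R_{aa}|^2\big]=\frac{2\delta}\mu\,\frac{[P_{aa}]}{x_a}.
\ee

Now $P^2-RR^\dag=1$, and the diagonal entries of this identity are
\be
P_{aa}^2+\sum_{b\ne a}|P_{ab}|^2-\sum_b|R_{ab}|^2=1 .
\ee
We insert this into the integral, use (\ref{w1}) and (\ref{w2}), and replace $P_{aa}$ by $-(2/\mu)\partial_a$, where $\partial_a=\partial/\partial x_a$. For every $r$ and every $a$ we obtain
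\be\label{pde}
\Big(\partial_a^2+\frac\delta{x_a}\partial_a+\beta\sum_{b\ne a}\frac{x_a\partial_a-x_b\partial_b}{x_a^2-x_b^2}\Big)Z=\frac{\mu^2}4Z .
\ee
The periodic-orbit series (\ref{Z}) satisfies these equations order by order.

\subsection{Loop equations}\label{sec:loop}

Bourgade and Huang derived equations of the type (\ref{pde}) from loop equations \cite{bh}. We need the opposite direction. In this subsection, averages are the formal ones defined by the semiclassical cumulants (\ref{diag}) and (\ref{rule}).

Let $F=\prod_b\Delta(x_b)^{-\mu}$. Then $\partial_aF=-\mu gF$ and $\partial_a^2F=(\mu^2g^2-\mu g')F$, with $g$ taken at $x_a$. We divide (\ref{pde}) by $\mu^2Z$, and use (\ref{rel2}) together with $\cJ(x,x)=q(g'+g/x)$. The result is
\be\label{tilt}
\frac1{\langle F\rangle}\Big\langle\Big(\cL(x_a)-\mu\sum_{b=1}^r\cJ(x_a,x_b)\Big)F\Big\rangle=0 ,
\ee
where the sum now includes $b=a$. By continuity this holds also when some variables coincide.

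Let $r_0\ge1$ of the variables, including $x_a$, be equal to $x$, and let $r_j\ge0$ of them be equal to $y_j$, for $j=1,\dots,n$. Only finitely many cumulants contribute at each order. Each homogeneous term of (\ref{tilt}) is therefore a polynomial in $r_0,\dots,r_n$. It vanishes at all positive integers, so it vanishes identically, and we may set $r_0=0$.

We then multiply by $\langle F\rangle$, regarded as a power series in the $r_j$, and take the coefficient of $r_1\cdots r_n$. Up to the factor $(-\mu)^n$ it is
\be
\Big\langle\cL(x)\prod_j\ln\Delta(y_j)+\sum_j\cJ(x,y_j)\prod_{i\ne j}\ln\Delta(y_i)\Big\rangle=0 .
\ee
Differentiating once in each $y_j$ gives (\ref{loop}), and hence (\ref{rec}).

By (\ref{diag}) and (\ref{rule}), the semiclassical $M_n$ is a series of homogeneous rational functions of degree at most $-n$. Its poles lie at $x_j+x_k=0$ (including $j=k$), outside the right half-plane. The criterion of Section \ref{sec:rmt} applies, and we arrive at our main result.

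\emph{In each of the seven classes, and for every $n$, the periodic-orbit series for $M_n$ equals term by term the asymptotic expansion of the RMT moment. The non-oscillatory part of $\R_n$ thus agrees with RMT to all orders.}

\subsection{Wigner-Dyson classes}\label{sec:WD}

Without a mirror symmetry we measure energies from an arbitrary $E$ and average over $E$. We allow both signs of ${\rm Re}\,x$, with $g=\pm\frac12+f$ accordingly. Direct stretches belong to orbits with ${\rm Re}\,x>0$. The role of the mirror stretches is taken by the complex conjugated orbits, which have ${\rm Re}\,x<0$ and carry the variable $-x$. The group $G$ has order $q$, which replaces $2q$ in $c_{\rm struc}$ and in the weights of Section \ref{sec:matrix}. If there are $r$ and $r'$ variables of the two kinds, $\B$ consists of all $r\times r'$ real, complex or quaternion matrices.

The form (\ref{metric}) is now a product of a left and a right multiplication. In terms of the singular values $b_i$ of $B$,
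\be
J^{1/2}=\prod_i(1-b_i^2)^{-\beta(r+r')/2}.
\ee
The sum of collapsed rings thus always contains the free index sum $r+r'$. This represents an orbit whose energy does not appear, so the term is removed by the derivatives leading to $M_n$. For $\theta=0,1$ our series therefore reduces to that of \cite{MN1}.

The exponent in (\ref{int}) now contains $x_aP_{aa}$ for variables of the first kind and $-x_bP'_{bb}$ for those of the second. The same flows, applied to $P^2-RR^\dag=1$ and $P'^2-R^\dag R=1$, give
\be
\Big(\partial_a^2+\frac\beta2\sum_{b\ne a}\frac{\partial_a-\partial_b}{x_a-x_b}\Big)Z=\frac{\mu^2}4Z
\ee
for all $r+r'$ variables. Section \ref{sec:loop} then yields (\ref{loop}) with
\be\label{bulk}
\cL=g^2-\theta g'-\frac14,\qquad\cJ=q\,\frac{g(x)-g(y)}{x-y}.
\ee
These are the bulk loop equations of the Gaussian orthogonal, unitary and symplectic ensembles, and the criterion holds for them too (see the Appendix). Our main result is therefore valid in all ten classes.

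\section{Leading orders}

We return to the classes of Table \ref{tab} and illustrate the result at low orders.

\subsection{1-point function}

The first correction can be checked directly from (\ref{rule}). There is one 2-encounter and $c_{\rm struc}=1/4$. With no ring collapsed, each structure contributes $-\sigma_{\rm struc}/4x$ to $\A_1$. A single orbit arises in three ways:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
link labels&structures&sign\\\hline
$\mc,\mc$&2&$\cC^2\cC^2=1$\\
$\gamma,\gamma$&1&$\Gamma\Gamma\Gamma^{-1}\Gamma^{-1}=1$\\
$\mt,\gamma$&2&$\Gamma\cT\Gamma\cT^{-1}=\theta\kappa$\\\hline
\end{tabular}
\end{center}
In the first row each link is a ring. Collapsing either one gives four terms $1/8x$, which cancel that row. The second row exists when $\Gamma$ does, that is, when $q-\kappa^2=1$. The sum is $a/x$, with
\be
a=-\tfrac14(q-\kappa^2+2\theta\kappa).
\ee
This agrees with (\ref{rec}), which gives
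\be
M_1=\frac\kappa{2x}+\frac a{x^2}+\frac{\theta+\theta^2\kappa}{x^3}+\cdots .
\ee

The form factor of \cite{gsoz} is defined by $M_1=\frac12\int_0^\infty K(\tau)e^{-x\tau}\dd\tau$. For class CI we find $K=-1+\tau/2+\cdots$, the RMT result quoted there. Without collapsed rings we would have found $-1-\tau/2$. The same spurious term $-\tau$ would occur in all six classes with $\kappa\ne0$.

\subsection{2-point function}

For the connected part of $M_2(x,y)$, the recursion gives
\be
\frac q{(x+y)^2}-\frac{2q\theta}{(x+y)^3}+\frac{6q\theta^2}{(x+y)^4}-\frac{2qa}{x^2y^2}+\cdots .
\ee
The first three terms are those of the Wigner-Dyson class with the same $\theta$. The fourth is the first effect of the point $E=0$.

\section{Oscillatory terms, broken TRS}

In this section $\theta=0$, so the class is AIII, C or D. We consider
\be
\cZ(x|y)=\Big\langle\prod_{j=1}^n\frac{\Delta(x_j)}{\Delta(y_j)}\Big\rangle .
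\ee
Differentiating once in each $x_j$ at $x=y$ gives $\langle\prod_jg(y_j)\rangle$, and hence $\R_n$. Let $\cZ^{(1)}$ be the series for $\cZ$ built from the semiclassical cumulants. Its diagonal part is
\be\label{Zdiag}
\prod_je^{(x_j-y_j)/2}\Big(\frac{x_j}{y_j}\Big)^{\kappa/2}\prod_{i,j}\frac{x_i+y_j}{\sqrt{(x_i+x_j)(y_i+y_j)}} .
\ee

We now make one further assumption, the Riemann-Siegel lookalike formula \cite{bk} as used in \cite{km,njp,nagao}. Each determinant in the numerator is replaced by its orbit expansion plus the complex conjugate. Each resulting term is evaluated in its half-plane of convergence and then continued to real energies. With a mirror symmetry, conjugation amounts to $x\to-x$. The prescription is thus
\be\label{RS}
\cZ(x|y)\approx\sum_{\eta_j=\pm1}\cZ^{(1)}(\eta_1x_1,\dots,\eta_nx_n|y).
\ee
In the odd variant of class D, $\Delta$ is odd and a factor $\prod_j\eta_j$ must be included.

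For $\beta=2$, (\ref{jpd}) is the Laguerre ensemble of index $\nu=(\alpha-1)/2=-\kappa/2$ in the variables $\lambda_k^2$. Its limiting ratio averages are known \cite{sf,af,vanlessen}. In our units,
\be\label{ratio}
\cZ^{\rm RMT}=\frac{\det\big[\mathcal K(x_i/2,y_j/2)/(x_i^2-y_j^2)\big]}{\det\big[1/(x_i^2-y_j^2)\big]},
\ee
\be
\mathcal K(\xi,\zeta)=\frac{\zeta^\nu}{\xi^\nu}\big[\xi I_{\nu+1}(\xi)K_\nu(\zeta)+\zeta I_\nu(\xi)K_{\nu+1}(\zeta)\big].
\ee

In the right half-plane, insert the large-argument series of the Bessel functions. This gives $e^{\sum_j(x_j-y_j)/2}$ times a series of homogeneous functions, each analytic near $x=y$. The series $\cZ^{(1)}$ has the same form. In both cases the Taylor coefficients at $x=y$ are the expansions of moments of $f$ and its derivatives, and these agree by our main result. The two series are therefore identical.

Near the imaginary axis, each of the even entire functions $\xi^{-\nu}I_\nu(\xi)$ and $\xi^{1-\nu}I_{\nu+1}(\xi)$ is asymptotic to its right half-plane series at $\xi$ plus the same series at $-\xi$. The series of $K_\nu$ remains valid there \cite{dlmf}. The numerator of (\ref{ratio}) is linear in each row, and all other factors are even in each $x_i$. Hence the complete asymptotic expansion of (\ref{ratio}) at real energies is the right-hand side of (\ref{RS}). For the odd variant of class D, the same argument applies to (\ref{ratio}) with $\nu=1/2$, multiplied by $\prod_jx_j/y_j$.

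\emph{In classes AIII, C and D, the prescription (\ref{RS}) reproduces every $\R_n$ to all orders, including all oscillatory terms.}

For $\nu=\pm1/2$ the Bessel series terminate. The part of $\mathcal K$ proportional to $e^\xi$ is then exactly
\be
e^{\xi-\zeta}\Big(\frac\xi\zeta\Big)^{\kappa/2}\frac{\xi+\zeta}{2\sqrt{\xi\zeta}},
\ee
and Cauchy's determinant formula reduces $\cZ^{(1)}$ to (\ref{Zdiag}). In classes C and D all off-diagonal contributions to $M_n$ thus cancel, and (\ref{RS}) gives the RMT result exactly,
\be
\R_n=\det\left[\frac{\sin\pi(\ep_i-\ep_j)}{\pi(\ep_i-\ep_j)}+\kappa\,\frac{\sin\pi(\ep_i+\ep_j)}{\pi(\ep_i+\ep_j)}\right].
\ee
For the odd variant of class D the second term changes sign.

\section{Conclusions}

Under the usual assumptions of periodic-orbit theory, the non-oscillatory parts of all spectral correlation functions agree with RMT to all orders, in all ten symmetry classes. The new dynamical ingredient is the rule for encounters that wind around periodic orbits. Their sum is the invariant measure of a symmetric space, and the invariance leads to the loop equations. These encounters drop out of the Wigner-Dyson correlation functions, but they are indispensable in the presence of particle-hole symmetry.

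We have obtained oscillatory terms only for classes AIII, C and D. For the four nonstandard classes with TRS they remain to be derived. Chiral systems with a nonzero index are also outside our setting, since they call for fixed points of $\gamma$ or for non-classical scatterers.

\appendix

\section{Random matrix asymptotics}

\subsection{Loop equations}

Let $w=g/d=\sum_{k=1}^N2x/(x^2+\lambda_k^2)$. We integrate by parts in (\ref{jpd}) with the vector field
\be
\mathcal D_x=2q\sum_k\frac{\lambda_k}{x^2+\lambda_k^2}\frac\partial{\partial\lambda_k}.
\ee
There are no boundary terms. Apart from the factor $2q$, the divergence of the field and the three factors of (\ref{jpd}) contribute, respectively,
\be
-\frac{w'}2,\quad\frac\beta4\Big(w^2+w'-\frac wx\Big),\quad\frac{\alpha w}{2x},\quad v(xw-2N).
\ee
Using (\ref{rel}), we obtain for any polynomial $F$ in values of $g$
\be\label{finite}
\Big\langle\Big(\cL(x)+\frac{xg(x)}{8dN}\Big)F+\mathcal D_xF\Big\rangle=0 .
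\ee
Partial fractions give $\mathcal D_xg(y)=\partial_y\cJ(x,y)$. In the odd variants $g=dw+d/x$. The extra term compensates the increase of $\alpha$, and (\ref{finite}) changes only by a constant of order $1/N$ inside the parentheses.

We next bound the moments, following the method of \cite{bmp}. Let $x/\omega$ and $y/\omega$ lie in a fixed compact subset of the right half-plane. Comparing terms in (\ref{g}) shows that
\be
|g^{(j)}(y)|\le\frac{j!\,{\rm Re}\,g(y)}{({\rm Re}\,y)^j}\le\frac{C|g(x)|}{\omega^j},\qquad j\ge1 .
\ee
Hence $|\partial_y\cJ(x,y)|\le C|g(x)|/\omega^2$. Put $\phi=g^2-\frac14$ and choose $F=\phi(x)^{p-1}\phi(\bar x)^p$ in (\ref{finite}). For $N\ge\omega^2$, and with $|g|\le1+|\phi|$, we find
\begin{align}
\langle|\phi|^{2p}\rangle\le{}&\frac C\omega\big\langle(1+|\phi|)|\phi|^{2p-1}\big\rangle\nonumber\\
&+\frac C{\omega^2}\big\langle(1+|\phi|)^2|\phi|^{2p-2}\big\rangle .
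\end{align}
All these moments are finite at finite $N$. For large $\omega$, Young's inequality gives $\langle|\phi|^{2p}\rangle=O(\omega^{-2p})$, uniformly in $N$. Since ${\rm Re}\,g>0$, we have $|f|=|\phi|/|g+\frac12|\le2|\phi|$. Therefore
\be\label{bound}
M_n=O(\omega^{-n}).
\ee
The $1/N$ term in (\ref{finite}) thus drops out as $N\to\infty$, which proves (\ref{loop}).

\subsection{Proof of the criterion}

Take a formal solution of (\ref{rec}) and keep only its terms of degree greater than $-m$. Let $D_n$ be the difference between the RMT moment and this truncation. Then $D_0=0$, and $D_n=O(\omega^{-n})$ by (\ref{bound}). The $D_n$ satisfy (\ref{rec}) up to errors $O(\omega^{-m})$. All estimates are locally uniform, so by Cauchy's formula each derivative or divided difference gains a factor $1/\omega$.

Suppose that $D_n=O(\omega^{-(j-1)})$ for all $n$, where $j\le m$. This is true for $j=1$. Every term on the right of (\ref{rec}) except the first gains at least one factor $1/\omega$, so
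\be
D_{n+1}(x,Y)=-D_{n+2}(x,x,Y)+O(\omega^{-j}).
\ee
Since $D_n=O(\omega^{-j})$ for $n\ge j$, downward induction on $n$ gives the same bound for all $n$. Induction on $j$ then gives $D_n=O(\omega^{-m})$. As $m$ is arbitrary, the criterion follows.

For the Wigner-Dyson ensembles the density is $\prod_{k<l}|\lambda_k-\lambda_l|^\beta\prod_ke^{-v\lambda_k^2}$, with $v=1/(8qN)$. The vector field $iq\sum_k(x+i\lambda_k)^{-1}\partial/\partial\lambda_k$ gives (\ref{finite}) with the functions (\ref{bulk}) and a different coefficient of $xg/N$. The estimates are the same, with $-\bar x$ in place of $\bar x$ and with compact sets that avoid the imaginary axis.

\end{document}
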